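\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\e}{\mathrm e}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}
\newcommand{\qed}{\hfill$\square$\par\smallskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{Exact asymptotics for the final size of bootstrap percolation\\ on the random graph $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $r$-neighbour bootstrap percolation with $a$ seeds on $G_{n,p}$, for $1/n\ll p\ll n^{-1/r}$. Torrisi, Garetto and Leonardi found the logarithmic asymptotics of the tails of the final size $A^*$ when $a$ exceeds its critical value by a constant factor. We determine $P(A^*=t)$ up to a factor $1+o(1)$, for every $t$ and every $a$ with $1\ll a\ll 1/p$, hence below, inside and above the critical window. Over a long range of $t$ the answer contains a stretched exponential governed by the first zero of the Airy function. We also find equivalents of both tails of $A^*$ throughout the super-critical phase, up to $a=n$.
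\end{abstract}

\noindent\emph{MSC 2020 Subject Classification}: 05C80, 60K35, 60F10.\\
\noindent\emph{Keywords}: Bootstrap Percolation, Sharp Large Deviations, Random Graphs, Airy Function.

\section{Introduction}

Fix an integer $r\ge2$. In bootstrap percolation some nodes of a graph, the seeds, are active at the outset, and any node with $r$ active neighbours becomes permanently active. We are interested in the number $A^*$ of nodes that are active in the end.

The model goes back to \cite{CLR}, and its theory was first developed on lattices, see e.g.\ \cite{AL,H}. On the Erd\H os--R\'enyi graph $G_{n,p}$ the typical behaviour was described by Janson, {\L}uczak, Turova and Vallier \cite{JLTV}, building on \cite{ST}. There is a critical number of seeds $a_c$. Below it the activation stays confined to $O(a_c)$ nodes, above it almost all nodes become active, and the transition occurs in a window of width $\sqrt{a_c}$. Windows for heterogeneous thresholds were recently studied in \cite{R}.

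Rare events are less well understood. Kang and Makai \cite{KM} gave exponential upper bounds on the probability of the atypical outcome outside the window. For $a/a_c\to\alpha>1$, Torrisi, Garetto and Leonardi \cite{TGL} proved five large deviation principles for $(n-A^*)/f(n)$, according to the growth of $f$. For $\alpha<1$, Angel and Kolesnik \cite{AK} identified the rate function of $A^*/a_c$. These two works determine the logarithm of a tail probability to first order.

In this paper we determine the probabilities themselves. Theorem \ref{thm:local} gives an equivalent of $P(A^*=t)$ for every $t$ between $a$ and $n$. It assumes only $1\ll a\ll1/p$, and $a_c$ always lies in this range. Theorem \ref{thm:tail} gives equivalents of both tails in the whole super-critical phase, with no scaling function. In the setting of \cite{TGL}, Corollary \ref{cor} shows that the probability of an early stop is an explicit constant times a Chernoff bound. Two things are not done here. Bounded $a$ is not treated, and for $a$ of order exactly $1/p$ we obtain the tails but not every point probability.

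The strategy is as follows. The event $\{A^*=t\}$ says that an empirical process first meets a curve at time $t$. A change of measure turns it into an event for a positive random walk, penalised by its area with a slowly varying coefficient. We follow this walk by testing it against corrected Airy functions, and a Lyapunov function makes the errors summable. Brownian approximations handle the two ends.

Several of these ideas have a history. The passage from a curved obstacle to an area penalty, and the role of the Airy function, appear in \cite{FS,ISV,OV}. Corrected Airy functions were used by Elvey Price, Fang and Wallner \cite{EFW} to estimate a combinatorial recurrence up to constant factors. The limit functions for a parabolic barrier are those of Groeneboom \cite{G}. Lemma \ref{le:mart} is a discrete form of the tangent approximation, see \cite{Da,Du}. The shape of the optimal path in the sub-critical phase was found in \cite{AK}.

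Section \ref{sec:prel} fixes the notation. The results are stated in Section \ref{sec:res}, discussed in Section \ref{sec:disc} and proved in Section \ref{sec:proofs}. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{The bootstrap percolation process on $G_{n,p}$}

The $a$ seeds are chosen independently of the graph. Put
\[
\pi_t:=P(\Bin(t,p)\ge r),\qquad \bar\pi_t:=1-\pi_t,\qquad \Delta_t:=\pi_t-\pi_{t-1}=\binom{t-1}{r-1}p^r(1-p)^{t-r}.
\]
Let $Y_1,\dots,Y_{n-a}$ be independent with $P(Y_i=t)=\Delta_t$, and set
\[
X_t:=a+\#\{i:Y_i\le t\}-t .
\]
By exploring the active nodes one at a time, one may realise $A^*$ as $\min\{t:X_t=0\}$, see \cite[Section 2]{JLTV}. The path $X$ goes down by at most one at each step. We write
\[
D(t):=\frac{(n-a)!}{(n-t)!}\,\bar\pi_t^{\,n-t},\qquad B(t):=P(X_t=0)=D(t)\frac{\pi_t^{\,t-a}}{(t-a)!}.
\]

\subsection{Further notation and assumptions}

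All parameters except $r$ depend on $n$, and limits are taken as $n\to\infty$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c,C$ denote positive constants. In proofs we pass to subsequences freely. Throughout,
\begin{equation}\label{hyp}
np\to\infty,\qquad np^r\to0,\qquad a\to\infty .
\end{equation}
The critical quantities of \cite{JLTV} are $t_c:=((r-1)!/(np^r))^{1/(r-1)}$ and $a_c:=(1-1/r)t_c$. They satisfy $t_c\to\infty$ and $pt_c\to0$.

For $s\ge r$ let
\begin{equation}\label{eps}
\epsilon_s:=\log\frac{\Delta_{s+1}}{\Delta_s}=\log\Big(1+\frac{r-1-ps}{s-r+1}\Big).
\end{equation}
Thus $\Delta_s$ increases up to $t_0:=\lceil(r-1)/p\rceil$ and decreases afterwards. Set
\[
\kappa_s:=(2\epsilon_s)^{1/3}\quad(s<t_0),\qquad \kappa_*:=\Big(\frac{4p^2}{r-1}\Big)^{1/5},\qquad \lambda_s:=\frac{(s-a)\Delta_s}{\pi_s}.
\]
When $pa\to0$, the time $t_1:=\min\{s\ge a:\lambda_s\ge1\}$ satisfies $t_1\sim ra/(r-1)$, and we define
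\[
\ell_s:=\frac12\sum_{j=t_1}^{s-1}\kappa_j^2,\qquad
R_s:=\frac{\pi_{t_1}^{\,t_1-a}}{(t_1-a)!}\prod_{j=t_1+1}^{s}(\e\Delta_j),\qquad
\Gamma_s:=\Big(\frac{\kappa_s}{\kappa_{t_1}}\Big)^{1/2}\Big(\frac{\Delta_s}{\Delta_{t_1}}\Big)^{1/6}.
\]
For $s<t_1$ the sum and the product are continued backwards, so that $\ell_s<0$. Finally, given a time $t$, we put $v:=\kappa_*^2(t-t_0)/2$ and, when $v\to\infty$,
\[
\nu_s:=\frac{(t-s)\Delta_s}{\pi_t-\pi_s},\qquad t_2:=\min\{s\ge r:\nu_s\ge1\},\qquad \theta:=1-\frac{\Delta_t}{\Delta_{t_2}} .
\]

\subsection{Special functions}

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function, with $\omega_1=2.338\ldots$, and put $\psi_k(z):=\Ai(z-\omega_k)$ and $b_k:=\Ai'(-\omega_k)$. The $\psi_k$ are the Dirichlet eigenfunctions of $-\partial_z^2+z$ on $(0,\infty)$, with eigenvalues $\omega_k$. They form an orthogonal basis of $L^2(0,\infty)$, with $\|\psi_k\|_2=|b_k|$, and $\psi_1>0$ on $(0,\infty)$. Define
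\[
\varphi(u):=\frac1{2\pi}\int_\R\frac{\e^{iyu}}{\Ai(iy)}\,dy\quad(u\in\R),\qquad
\Omega(u):=\sum_{k\ge1}\frac{\e^{-\omega_ku}}{b_k^2}\quad(u>0).
\]
The function $\varphi$ is positive, and $\varphi(u)\sim\e^{-\omega_1u}/b_1$ as $u\to\infty$ (Lemma \ref{le:BM}).

One more function is needed, only for $t=t_0+O(p^{-4/5})$. Let $f_L$ be the Feynman--Kac solution of
\begin{equation}\label{pde}
\partial_vf=\partial_z^2f+vzf\quad(z>0),\qquad f(v,0)=0,
\end{equation}
started at $v=-L$ from $\Psi_L(z):=b_1^{-2}L^{1/6}\e^{3\omega_1L^{5/3}/5}\psi_1(L^{1/3}z)$. We show in Section \ref{sec:window} that $f_L$ converges to a solution $f_*$ as $L\to\infty$, and that $\Xi(v):=\partial_zf_*(v,0)$ is continuous and positive on $\R$. We know no closed form for $\Xi$.

\section{Main results}\label{sec:res}

\subsection{Local asymptotics}

\begin{Theorem}\label{thm:local}
Assume \eqref{hyp} and $pa\to0$. Let $t$ be any sequence of integers with $a\le t\le n$.

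\noindent$(i)$ If $t<t_1$, then, with $y:=(1-\lambda_t)/\kappa_t$,
\[
P(A^*=t)\sim\tfrac12\kappa_t\,\e^{y^3/3}\varphi(-y)\,B(t).
\]
When $y\to\infty$ this is equivalent to $(1-\lambda_t)B(t)$.

\noindent$(ii)$ If $t\ge t_1$ and $v\to-\infty$, then
\[
P(A^*=t)\sim\tfrac12D(t)R_t\,\Gamma_t\,\kappa_t\,\varphi(\ell_t).
\]
$(iii)$ If $v$ is bounded, then, with $\Lambda_*:=(\kappa_*/\kappa_{t_1})^{1/2}(\Delta_{t_0}/\Delta_{t_1})^{1/6}\e^{-\omega_1\ell_{t_0}}$,
\[
P(A^*=t)\sim\tfrac12D(t)R_t\,\Lambda_*\,\kappa_*\,\Xi(v).
\]
$(iv)$ If $v\to\infty$ and $\liminf\ell_{t_2}>0$, then
\[
P(A^*=t)\sim D(t)R_{t_2}\,\Gamma_{t_2}\,\frac{(\pi_t-\pi_{t_2})^{t-t_2}}{(t-t_2)!}\,\frac{\theta}{\kappa_{t_2}}\,\Omega(\ell_{t_2}).
\]
$(v)$ If $v\to\infty$ and $\limsup\ell_{t_2}\le0$, then
\[
P(A^*=t)\sim B(t)\,P\big(\Bin(t-a,\pi_{t_2}/\pi_t)>t_2-a\big).
\]
\end{Theorem}

Every sequence $t$ has a subsequence in one of the five cases. Since the sequence is arbitrary, the estimates are uniform and may be summed.

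\subsection{Tail asymptotics}

Let $K\ge2$ be a large enough constant depending only on $r$. When $pa\to0$ we put
\[
t^\sharp:=\lceil K(a\vee t_c)\rceil,\qquad \mathcal E:=P(A^*\le t^\sharp).
\]
For $t\le t^\sharp$ the probability $P(A^*\le t)$, and in particular $\mathcal E$, is obtained by summing Theorem \ref{thm:local}$(i)$--$(ii)$.

\begin{Theorem}\label{thm:tail}
Assume \eqref{hyp}.

\noindent$(i)$ If $pa\to0$, then uniformly in $t^\sharp\le t\le n$,
\[
P(A^*\le t)\sim\mathcal E+(1-\mathcal E)\,P\big(\Bin(n-a,\bar\pi_t)\ge n-t\big).
\]
$(ii)$ If $\liminf pa>0$, then $P(A^*\le t)\sim\sum_{s=a}^tB(s)$ uniformly in $a\le t\le n$. If $pa\to\infty$, then even $P(A^*=t)\sim B(t)$ uniformly.

\noindent$(iii)$ If $pa\to0$ and $\mathcal E\to0$, or if $\liminf pa>0$, then uniformly in $a\le t\le n$,
\[
P(A^*\ge t)\sim P\big(\Bin(n-a,\bar\pi_t)\le n-t\big).
\]
\end{Theorem}

By \cite[Theorem 3.6]{JLTV}, the condition $\mathcal E\to0$ says exactly that $a$ lies above the critical window. So Theorem \ref{thm:tail} covers the whole super-critical phase. Under the hypothesis of \cite{TGL}, the term $\mathcal E$ has a closed form.

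\begin{Corollary}\label{cor}
Assume \eqref{hyp} and $a/a_c\to\alpha>1$. There is a unique $x_*>\alpha(1-1/r)$ for which $\lambda:=r-(r-1)\alpha/x_*$ and $\mu:=x_*^{r-1}$ satisfy $\lambda<1<\mu$ and $\lambda\e^{-\lambda}=\mu\e^{-\mu}$. With
\[
\mathcal K(s):=(s-a)\log\frac{s-a}{(n-a)\pi_s}+(n-s)\log\frac{n-s}{(n-a)\bar\pi_s},
\]
we have
\[
\mathcal E\sim(1-\lambda)\sqrt{\frac{r}{(r-1)\lambda(\mu-1)+(1-\lambda)(r-\lambda)}}\ \exp\Big(-\min_{a\le s\le t^\sharp}\mathcal K(s)\Big).
\]
\end{Corollary}

The minimum is equivalent to $J(x_0)a_c$, in the notation of \cite{TGL}.

\section{Informal discussion}\label{sec:disc}

Nothing in this section is used in the proofs.

To stop at time $t$, the path $X$ must be at zero at that time and positive before. In case $(i)$ the cheapest way to reach zero at time $t$ already keeps $X$ positive, and positivity costs only a ballot factor. In cases $(ii)$--$(iv)$ the cheapest path touches zero at $t_1$ and stays close to it, at height of order $1/\kappa_s$. It does so until $t$ in cases $(ii)$--$(iii)$, and until $t_2$ in case $(iv)$, after which it makes one long excursion. The quantity $\ell$ is the duration of this contact in its natural unit. In case $(v)$ the contact has disappeared. For $a/a_c\to\alpha>1$ this happens at $t\approx\alpha^{-(r-1)}n$.

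The contact costs a factor $\e^{-\omega_1\ell}$, which a large deviation principle cannot see. For instance, if $a/a_c\to\alpha\in(0,1)$ and $t=n$, then $t_1\sim\alpha t_c$ and $t_2\sim t_c$. Case $(iv)$ then gives the probability of complete percolation from a sub-critical set, with
\[
\ell_{t_2}\sim\tfrac32(2r-2)^{2/3}(1-\alpha^{1/3})\,t_c^{1/3}.
\]

The two terms in Theorem \ref{thm:tail}$(i)$ are the two mechanisms identified in \cite{TGL}: an early stop, and an excess of nodes of low degree. The different large deviation principles of that paper correspond to the different regimes of the binomial tail, and to which of the two terms is larger.

\section{Proofs}\label{sec:proofs}

\subsection{Asymptotic relations and deviation bounds}

\subsubsection{Bridges}

Let $0\le s<t$ and $m:=t+y-s-x\ge0$. Given $X_s=x$ and $X_t=y$, the $Y_i$ in $(s,t]$ are $m$ independent \emph{points} with law $\Delta_j/(\pi_t-\pi_s)$. We call the resulting path the \emph{bridge} from $(s,x)$ to $(t,y)$, and write $q(s,x;t,y)$ for the probability that it is positive on $(s,t)$. Deleting or adding a point shows that $q$ is non-decreasing in $x$ and in $y$. Put $F(s,x;t,y):=(\pi_t-\pi_s)^m/m!$, with $F:=0$ if $m<0$, and $Q(t):=q(0,a;t,0)$. Then
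\begin{equation}\label{basic}
P(A^*=t)=B(t)Q(t)=D(t)\,(Fq)(0,a;t,0),
\end{equation}
and conditioning on $X_s$ gives
\begin{equation}\label{split}
(Fq)(0,a;t,y)=\sum_{x\ge1}(Fq)(0,a;s,x)\,(Fq)(s,x;t,y).
\end{equation}

\begin{Lemma}\label{le:mart}
Let $1\le x\le t-s$, let $\tau$ be the first zero of the bridge from $(s,x)$ to $(t,0)$, and put $\lambda(j,t):=(t-j)\Delta_t/(\pi_t-\pi_j)$. Then
\[
q(s,x;t,0)=1-\Big(1-\frac x{t-s}\Big)\lambda(s,t)+\EE[\lambda(\tau,t)-1;\,\tau<t].
\]
In particular $Q(t)=1-\lambda_t+\EE[\lambda(\tau,t)-1;\,\tau<t]$.
\end{Lemma}
\noindent{\it Proof.} There are $t-j-X_j$ points in $(j,t]$, so $(t-j-X_j)\Delta_t/(\pi_t-\pi_j)$, $s\le j<t$, is a martingale. Stop it at $\tau\wedge(t-1)$. Its value is $\lambda(\tau,t)$ if $\tau<t$. If $\tau=t$, then $X_{t-1}=1$ and its value is $0$.\qed

\begin{Lemma}\label{le:doob}
Let $Z_j$ be the number of $m$ i.i.d.\ points in the $j$th of an increasing family of sets, and let $0<\delta\le1/2$. The probability that, for some $j\ge J$, either $\EE Z_j\le(1-\delta)j$ and $Z_j\ge j$, or $\EE Z_j\ge(1+\delta)j$ and $Z_j\le j$, is at most $8/(\delta^2J)$.
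\end{Lemma}
\noindent{\it Proof.} Realise $Z_j$ as $G(\EE Z_j)$, where $G(x)$ counts how many of $m$ uniform points of $[0,m]$ lie in $[0,x]$. Either event forces $|G(x)/x-1|\ge\delta/2$ at $x=(1\mp\delta)j\in[J/2,m]$. Now $G(x)/x$ is a reverse martingale with mean $1$ and variance at most $1/x$, and Doob's inequality applies.\qed

\subsubsection{Asymptotic relations concerning $\pi_s$ and $\kappa_s$}

If $s\to\infty$ and $ps\to0$, then $\pi_s\sim(ps)^r/r!$, $\Delta_s\sim r\pi_s/s$ and $\epsilon_s\sim(r-1)/s$. For $2r\le s\le t_0-4$ put
\[
\gamma_s:=\log(\kappa_s/\kappa_{s+1}),\qquad\sigma_s:=\gamma_s/\kappa_s^2 .
\]
Differentiating \eqref{eps} twice in $s$ gives
\begin{equation}\label{slow}
\epsilon_s\asymp\frac{p(t_0-s)}s,\qquad\gamma_s\asymp\frac1{s\wedge(t_0-s)},\qquad\gamma_{s+1}-\gamma_s=O(\gamma_s^2).
\end{equation}
Hence $\kappa_s=O(\sigma_s)$. Moreover $\sigma_s\asymp s^{-1/3}$ for $s\le t_0/2$, and $\sigma_s\asymp(\kappa_*^2(t_0-s))^{-5/3}$ for $s\ge t_0/2$.

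Call a sequence $s$ \emph{regular} if $s\to\infty$ and $\kappa_*^2(t_0-s)\to\infty$. If $s'\le s$ are regular, then
\begin{equation}\label{summable}
\max_{s'\le j\le s}\sigma_j\to0\qquad\text{and}\qquad\sum_{j=s'}^s\gamma_j\sigma_j\to0 .
\end{equation}
For regular $s$ we have $\kappa_s^{-2}=o(s\wedge(t_0-s))$. For $j=s+O(\kappa_s^{-2})$ it follows that $\kappa_j\sim\kappa_s$ and $\Delta_j=\Delta_s(1+O(\kappa_s))$.

The next three lemmas are proved in the Appendix.

\begin{Lemma}\label{le:t2}
Suppose $v\to\infty$, and put $d:=(t-t_0)\wedge p^{-1}$. Then $t_2$ is regular, and
\[
\theta\asymp(pd)^2,\qquad\kappa_{t_2}=o(\theta),\qquad\frac{\Delta_t}{\Delta_{t_0}}\ge1-C\theta,\qquad\frac{\pi_t-\pi_{t_0}}{t-t_0}\le(1-c\theta)\Delta_{t_2}.
\]
Moreover $pt_2\to0$ if and only if $pt\to\infty$, and in that case $\theta\to1$.
\end{Lemma}

\begin{Lemma}\label{le:exp}
Let $u\in\R$ and $z\ge0$.

\noindent$(i)$ Suppose $pa\to0$, $\kappa=\kappa_{t_1}$ and $\ell_s\to u$. Then $\lambda_s=1+(u+o(1))\kappa$. The ratio $F(0,a;s,x)/(R_s\Delta_s^x)$ is at most $C\lambda_s^{-x}$ for all $x\ge0$, and it tends to $\e^{u^3/3-uz}$ if $\kappa x\to z$. Also, $\lambda_j$ increases on $[a,t_1]$.

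\noindent$(ii)$ Suppose $v\to\infty$, $\kappa=\kappa_{t_2}$ and $\kappa^2(s-t_2)/2\to u$. Then $\nu_s=1+(u+o(1))\kappa$. The ratio $F(s,x;t,0)R_s\Delta_s^x/(F(t_2,0;t,0)R_{t_2})$ is at most $C\nu_s^{x}$ for all $x\ge0$, and it tends to $\e^{-u^3/3+uz}$ if $\kappa x\to z$.
\end{Lemma}

\subsubsection{Brownian motion above a parabola}

Let $\beta$ be a Brownian motion with variance $2$ per unit time, and set
\[
\chi(y,z):=P(z+\beta_u+2yu+u^2>0\text{ for all }u\ge0),\qquad f(u,z):=\e^{u^3/3-uz}\chi(-u,z).
\]
Clearly $\chi(y,0)=0$, and $\chi(y,z)\to1$ as $z\to\infty$. The following facts are essentially due to Groeneboom \cite{G}.

\begin{Lemma}\label{le:BM}
The function $f$ is smooth on $\R\times[0,\infty)$, and $\partial_zf(u,0)=\varphi(u)>0$. For $u>0$,
\[
f(u,z)=\sum_{k\ge1}b_k^{-2}\e^{-\omega_ku}\psi_k(z),\qquad\varphi(u)=\sum_{k\ge1}b_k^{-1}\e^{-\omega_ku}.
\]
\end{Lemma}

\subsection{Proof of Theorem \ref{thm:local}}

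We work with the normalised weights
\[
w_s(x):=\frac{(Fq)(0,a;s,x)}{R_s\Delta_s^x},\qquad\text{for which}\qquad P(A^*=t)=D(t)R_t\,w_t(0).
\]
Let $\xi$ be a Poisson variable of mean $1$, minus $1$. For a single step, \eqref{split} reads
\begin{equation}\label{rec}
w_{s+1}(y)=\sum_{x\ge1}w_s(x)\,\e^{-\epsilon_sx}\,P(x+\xi=y).
\end{equation}
Proposition \ref{pr:ends} treats the two ends of the contact, Proposition \ref{pr:profile} follows \eqref{rec} along the contact, and Lemma \ref{le:flux} extracts the value at $0$.

\subsubsection{The two ends of the contact}

\begin{Proposition}\label{pr:ends}
Let $u\in\R$ and $z>0$. No assumption on $pa$ is needed here.

\noindent$(i)$ If $s\to\infty$, $ps\to0$, $(\lambda_s-1)/\kappa_s\to u$ and $\kappa_sx\to z$, then $q(0,a;s,x)\to\chi(-u,z)$.

\noindent$(ii)$ If $v\to\infty$, $\kappa=\kappa_{t_2}$, $\kappa^2(s-t_2)/2\to u$ and $\kappa x\to z$, then $q(s,x;t,0)/\theta\to\chi(u,z)$. Moreover $q(s,x;t,0)\le C\theta(1+\kappa x)$ for all $1\le x\le t-s$.
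\end{Proposition}

\noindent{\it Proof of $(i)$.} Put $\kappa=\kappa_s$ and $J=\lfloor2U/\kappa^2\rfloor$, where $U$ is a large constant. Let $Z_j$ count the points in $(s-j,s]$, so that $X_{s-j}=x+j-Z_j$. For $j\le J$,
\[
\EE Z_j=j\big(1+\kappa u-\kappa^3j/4+o(\kappa)\big).
\]
Each point lies in $(s-J,s]$ with probability $o(1)$, so $(Z_j)_{j\le J}$ is within $o(1)$ of a Poisson process in total variation. By Donsker's theorem, $\kappa X_{s-\lfloor2b/\kappa^2\rfloor}$ converges, as a process in $b\in[0,U]$, to $z+\beta_b-2ub+b^2$.

Since $\Delta$ is non-decreasing up to $s$, for $j\ge J$ we have $\EE Z_j/j\le\EE Z_J/J\le1-\kappa U/4$. By Lemma \ref{le:doob}, a zero at some time $s-j$ with $j\ge J$ has probability $O(U^{-3})$. Let $U\to\infty$.

\step{Proof of $(ii)$.} Let $J$ be as above, and let $Z_j$ now count the points in $(s,s+j]$. Note that $1/(t-s)=o(\kappa^2)$. By Lemma \ref{le:exp}$(ii)$, $\EE Z_j=j(1+\kappa u+\kappa^3j/4+o(\kappa))$ for $j\le J$. The same argument as before shows that $P(\tau\le s+J)$ converges, that its limit tends to $1-\chi(u,z)$ as $U\to\infty$, and that $P(s+J<\tau\le t_0)=O(U^{-3})$.

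By Lemma \ref{le:t2} we have $d\theta^2\to\infty$, so we may choose $J'=o(d)$ with $J'\theta^2\to\infty$. For $j\le t-t_0$, the mean number of points in $(t-j,t]$ is at most
\[
j\cdot\frac{\pi_t-\pi_{t_0}}{t-t_0}\cdot\frac{t-s}{\pi_t-\pi_s}\le j(1-c\theta)(1+O(\kappa))\le j(1-c\theta/2).
\]
Hence $P(t_0<\tau\le t-J')\to0$ by Lemma \ref{le:doob}.

We now apply Lemma \ref{le:mart}. The following three estimates hold.
\begin{itemize}
\item For $s\le j<t$ we have $0\le1-\lambda(j,t)\le C\theta$, because $\Delta_t\le\Delta_i\le\Delta_{t_0}$ for $s\le i\le t$.
\item For $s\le j\le s+J$ we have $1-\lambda(j,t)=1-\nu_j\Delta_t/\Delta_j=\theta+O(\kappa)\sim\theta$.
\item For $t-J'<j<t$ we have $1-\lambda(j,t)\le J'|\epsilon_t|=O(J'p^2d)=o(\theta)$.
\end{itemize}
Since $x/(t-s)=o(\kappa)$, we get $q(s,x;t,0)/\theta=1-P(\tau\le s+J)+O(U^{-3})+o(1)$, and the limit follows. The first estimate also gives $q(s,x;t,0)\le C\theta+x/(t-s)$ for every $x$, which implies the last claim.\qed

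By Lemma \ref{le:exp}$(i)$ and Proposition \ref{pr:ends}$(i)$, if $\ell_s\to u\in\R$, then
\begin{equation}\label{entrance}
w_s(x)\to f(u,z)\ \text{ when }\kappa_sx\to z>0,\qquad w_s(x)\le C\e^{-(u+o(1))\kappa_sx}\ \text{ for all }x .
\end{equation}

\subsubsection{The profile along the contact}

Put $\Lambda_s:=\Gamma_s\e^{-\omega_1\ell_s}$ and $V(z):=1+\sqrt z$. For a function $g$ on $[0,\infty)$ write
\[
\langle g\rangle_s:=\kappa_s\sum_{x\ge1}w_s(x)g(\kappa_sx).
\]

\begin{Proposition}\label{pr:profile}
Let $s$ be regular, with $\ell_s\to u\in(0,\infty]$. Then $\langle V\rangle_s=O(\Lambda_s)$. For every bounded continuous $g$ with $g(0)=0$,
\[
\frac{\langle g\rangle_s}{\Lambda_s}\to\int_0^\infty g(z)\bar f(u,z)\,dz,
\]
where $\bar f(u,\cdot):=\e^{\omega_1u}f(u,\cdot)$ for $u<\infty$, and $\bar f(\infty,\cdot):=\psi_1/b_1^2$.
\end{Proposition}

\noindent{\it Proof.} For $u<\infty$ we have $\Gamma_s\to1$, and the claim follows from \eqref{entrance} by dominated convergence. So let $u=\infty$, and fix $s'$ with $\ell_{s'}\to1$. Below, $s'\le j\le s$, and $\kappa,\gamma,\sigma$ stand for $\kappa_j,\gamma_j,\sigma_j$. Define
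\[
T_jg(z):=\e^{-\gamma-\kappa^2z/2}\,\EE g\big(\e^{-\gamma}(z+\kappa\xi)\big),\qquad z\ge\kappa .
\]
Since $\xi\ge-1$, the recursion \eqref{rec} gives $\langle g\rangle_{j+1}=\langle T_jg\rangle_j$ if $g(0)=0$, and $\langle g\rangle_{j+1}\le\langle T_jg\rangle_j$ if $g\ge0$.

Suppose that $g$ and all its derivatives decay faster than any power. As $\EE\xi=0$, $\EE\xi^2=\EE\xi^3=1$ and $\gamma=o(\kappa^2)$, Taylor's formula gives, uniformly in $z\ge\kappa$,
\begin{equation}\label{taylor}
T_jg=g+\tfrac12\kappa^2(g''-zg)+\tfrac16\kappa^3g'''-\gamma(g+zg')+O(\kappa^4).
\end{equation}

\step{Step 1: An approximate eigenfunction.} Write $\psi=\psi_1$ and $\mathcal Lg:=\frac12(g''-(z-\omega_1)g)$. For a polynomial $P$ we have $\mathcal L(P\psi)=\frac12P''\psi+P'\psi'$. Also $\psi'''=\psi+(z-\omega_1)\psi'$. Therefore
\[
\mathcal L\big(-\tfrac1{12}(z-\omega_1)^2\psi\big)+\tfrac16\psi'''=\tfrac1{12}\psi,\qquad
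\mathcal L\big(\tfrac12z^2\psi\big)-(\psi+z\psi')=-\tfrac12\psi .
\]
Define
\[
h_j(z):=\Big(1-\frac{\kappa_j}{12}(z-\omega_1)^2+\frac{\sigma_j}2z^2\Big)\psi(z),\qquad M_j:=\langle h_j\rangle_j,\qquad N_j:=\langle V\rangle_j .
\]
By \eqref{slow}, the quantities $\kappa^4$, $\kappa^3\sigma$ and $\sup|h_{j+1}-h_j|$ are all $O(\gamma\sigma)$. So \eqref{taylor} yields
\[
T_jh_{j+1}=\big(1-\tfrac12\omega_1\kappa^2+\tfrac1{12}\kappa^3-\tfrac12\gamma\big)h_j+O(\gamma\sigma).
\]
The factor in parentheses is $\Lambda_{j+1}/\Lambda_j+O(\kappa^4)$, because $\kappa^3/12=\epsilon_j/6$. As $h_{j+1}(0)=0$ and $V\ge1$, we obtain
\begin{equation}\label{M}
M_{j+1}=\frac{\Lambda_{j+1}}{\Lambda_j}M_j+O(\gamma\sigma N_j).
\end{equation}

\step{Step 2: A Lyapunov bound.} Let $x\ge1$ be an integer. By concavity, $\sqrt{x+\xi}\le\sqrt x+\xi/(2\sqrt x)$, and the difference is at least $x^{-3/2}/8$ when $\xi=-1$. Since $V$ is increasing and $\gamma>0$, at $z=\kappa x$ we get
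\[
T_jV(z)\le\e^{-\kappa^2z/2}\big(V(z)-c\kappa^2z^{-3/2}\big).
\]
This is at most $(1-\omega_1\kappa^2)V(z)$ outside a fixed compact subset of $(0,\infty)$, and at most $V(z)$ on that set. Hence $T_jV\le(1-\omega_1\kappa^2)V+C\kappa^2\psi$. As $\langle\psi\rangle_j=M_j+O(\sigma N_j)$,
\begin{equation}\label{N}
N_{j+1}\le\big(1-(\omega_1+o(1))\kappa^2\big)N_j+C\kappa^2M_j .
\end{equation}
By the case $u=1$ and Lemma \ref{le:BM}, $M_{s'}/\Lambda_{s'}\to1$ and $N_{s'}=O(M_{s'})$. Fix a large constant $L$ with $N_{s'}\le LM_{s'}$. If $N_j\le LM_j$, then \eqref{N} and \eqref{M} give, for large $n$,
\[
N_{j+1}\le(1-0.8\,\omega_1\kappa^2)LM_j,\qquad M_{j+1}\ge(1-0.6\,\omega_1\kappa^2)M_j .
\]
So $N_j\le LM_j$ for all $j$ by induction. Now \eqref{M} and \eqref{summable} give $M_s\sim\Lambda_s$. Consequently $\langle V\rangle_s=O(\Lambda_s)$ and $\langle\psi_1\rangle_s\sim\Lambda_s$.

\step{Step 3: The higher modes.} Fix $k\ge2$. By \eqref{taylor},
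\[
\langle\psi_k\rangle_{j+1}=(1-\omega_k\kappa^2/2)\langle\psi_k\rangle_j+O(\gamma N_j).
\]
Since $\omega_k>\omega_1$, the ratio $\rho_j:=|\langle\psi_k\rangle_j|/M_j$ satisfies $\rho_{j+1}\le(1-c\kappa^2)\rho_j+C\sigma\kappa^2$. Thus $\rho_s\le C\e^{-c\ell_s}+C\max_j\sigma_j\to0$.

The claim is now proved for every $g=\psi_k$. The eigenfunction expansion of a function in $C_c^\infty(0,\infty)$ converges in $H^1$, hence uniformly. So the $\psi_k$ span a dense subspace of $C_0(0,\infty)$, the continuous functions vanishing at $0$ and at $\infty$. The bound on $\langle V\rangle_s$ controls the total mass and the mass near $\infty$, and the claim follows.\qed

\subsubsection{The last steps before stopping}

For $0<\eta\le1$ put $g_\eta(z):=\frac z{2\eta}(4\pi\eta)^{-1/2}\e^{-z^2/(4\eta)}$. If $G(u,z)$ is smooth up to $z=0$, vanishes there, and grows at most exponentially in $z$, locally uniformly in $u$, then
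\begin{equation}\label{geta}
\int_0^\infty g_\eta(z)G(u-\eta,z)\,dz\to\tfrac12\partial_zG(u,0)\qquad\text{as }\eta\to0 .
\end{equation}

\begin{Lemma}\label{le:flux}
Let $\kappa\to0$, $J=\lfloor2\eta/\kappa^2\rfloor$ and $s=t-J\ge r$. Suppose that $\epsilon_j=O(\kappa^3)$ on $[s,t]$. Then, for $n$ large depending on $\eta$, and with constants independent of $\eta$,
\begin{align}
q(s,x;t,0)&=x/J+O(\eta\kappa),\qquad 1\le x\le J,\label{ballot}\\
w_t(0)&=\kappa^2\sum_{x\ge1}w_s(x)\Big(g_\eta(\kappa x)+O\big(\sqrt\eta\,\e^{-(\kappa x)^2/8}\big)\Big).\label{flux}
\end{align}
\end{Lemma}
\noindent{\it Proof.} On $[s,t]$ the values of $\Delta$ differ by a factor $1+O(\eta\kappa)$. So $\lambda(j,t)=1+O(\eta\kappa)$, and \eqref{ballot} follows from Lemma \ref{le:mart}.

Let $\bar\Delta$ be the average of $\Delta$ over $(s,t]$. By \eqref{split}, the coefficient of $w_s(x)$ in $w_t(0)$ is
\[
q(s,x;t,0)\;P(\Po(J)=J-x)\;\Big(\frac{\Delta_s}{\bar\Delta}\Big)^x\prod_{j=s+1}^t\frac{\bar\Delta}{\Delta_j}.
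\]
Put $z=\kappa x$. The last two factors equal $\exp(O(\eta z+\eta^3))$, since the numbers $\Delta_j/\bar\Delta-1$ are $O(\eta\kappa)$ and sum to zero. The Poisson probability is at most $J^{-1/2}\e^{-x(x-1)/(2J)}$, and it is equivalent to $\kappa(4\pi\eta)^{-1/2}\e^{-z^2/(4\eta)}$ for bounded $z$. Multiplying these estimates by \eqref{ballot} gives \eqref{flux}.\qed

\subsubsection{Proof of parts $(i)$ and $(ii)$}

Apply \eqref{flux} with $\kappa=\kappa_t$, and let first $n\to\infty$ and then $\eta\to0$. If $\ell_t\to u\in\R$, then \eqref{entrance}, \eqref{geta} and Lemma \ref{le:BM} give
\begin{equation}\label{finite}
w_t(0)/\kappa_t\to\tfrac12\varphi(u).
\end{equation}
If $t$ is regular and $\ell_t\to\infty$, we use Proposition \ref{pr:profile} instead, together with $\Lambda_{t-J}\sim\e^{\omega_1\eta}\Lambda_t$. This gives $w_t(0)/(\kappa_t\Lambda_t)\to1/(2b_1)$. Since $\varphi(u)\sim\e^{-\omega_1u}/b_1$, part $(ii)$ follows.

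Now let $t<t_1$, so that $t\asymp a$. If $\ell_t\to u\in\R$, then Lemma \ref{le:exp}$(i)$ and \eqref{finite} give $y\to-u$ and $Q(t)/\kappa_t\to\frac12\e^{-u^3/3}\varphi(u)$. This is the claim in that case.

Otherwise $\ell_t\to-\infty$, and then $y\to\infty$ because $\lambda_j$ is increasing. We show that, for all $a\le t<t_1$,
\begin{equation}\label{tangent}
1-\lambda_t\le Q(t)\le1-\lambda_t+C\kappa_t .
\end{equation}
The lower bound follows from Lemma \ref{le:mart}, as $\lambda(j,t)\ge1$. For the upper bound use \eqref{ballot} with $\eta=1$ and $\kappa=\kappa_t$. It gives
\[
Q(t)\le J^{-1}\EE[X_{t-J}^+\mid X_t=0]+C\kappa .
\]
Given $X_t=0$, the variable $J-X_{t-J}$ is binomial with mean $J\lambda_t(1+O(\kappa))$. So the expectation is at most $J(1-\lambda_t)+O(J\kappa+\sqrt J)$, which proves \eqref{tangent}.

Comparing \eqref{tangent} with the case already settled shows that $y\le\frac12\e^{y^3/3}\varphi(-y)\le y+C$ for every $y\ge0$. Together with \eqref{tangent} and \eqref{basic}, this proves $(i)$ when $y\to\infty$.\qed

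\subsubsection{Proof of part $(iii)$}\label{sec:window}

In this subsection $v$ is a real variable, and $s(v):=t_0+\lfloor2v/\kappa_*^2\rfloor$. Define the measures
\[
\mathfrak m^{n}_v:=\frac{\kappa_*}{\Lambda_*}\sum_{x\ge1}w_{s(v)}(x)\,\delta_{\kappa_*x}.
\]
By \eqref{eps}, $2\epsilon_{s(v)}/\kappa_*^3\to-v$ locally uniformly. So, for fixed $L>0$,
\[
\kappa_{s(-L)}\sim L^{1/3}\kappa_*,\qquad\Lambda_{s(-L)}\sim L^{1/6}\e^{3\omega_1L^{5/3}/5}\Lambda_* .
\]
Proposition \ref{pr:profile} holds along every regular sequence, so a diagonal argument shows the following. For $L$ large, the total mass of $\mathfrak m^n_{-L}$ is bounded as $n\to\infty$. Take any vague limit points $\mathfrak m_{-L}$ on $(0,\infty)$, push them forward by $z\mapsto L^{1/3}z$, and multiply by $L^{1/6}\e^{-3\omega_1L^{5/3}/5}$. As $L\to\infty$, the resulting measures have bounded mass and converge vaguely to $b_1^{-2}\psi_1\,dz$.

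\step{Step 1: Limit points solve \eqref{pde}.} Let $\mathcal U_{v,v'}$ be the Feynman--Kac kernel of \eqref{pde}. Fix $v'$, a large $L>|v'|$, and a bounded continuous $g$. Iterating \eqref{rec} gives $\mathfrak m^n_{v'}(g)=\mathfrak m^n_{-L}(G_n)$, where
\[
G_n(\kappa_*x):=\EE\Big[\exp\Big(-\sum_{j=s(-L)}^{s(v')-1}\epsilon_j\zeta_j\Big)g(\kappa_*\zeta_{s(v')});\ \zeta>0\Big]
\]
and $\zeta$ is a walk with steps $\xi$ started from $x$ at time $s(-L)$.

We have $\sum_j\epsilon_j\ge c\kappa_*$ and $\sum_j|\epsilon_j|\le C\kappa_*$, and $\kappa_*\max_j|\zeta_j-x|$ has bounded exponential moments of every order. Hence $|G_n(z)|\le C\e^{-cz}$. By Donsker's theorem, $G_n$ converges to $\int\mathcal U_{-L,v'}(\cdot,z')g(z')\,dz'$ locally uniformly on $[0,\infty)$, and this limit vanishes at $0$.

So, along a subsequence, $\mathfrak m^n_{v'}$ converges weakly for every $v'\in\R$. The limit has a density $f_*(v',\cdot)$, and $f_*$ is a non-zero, non-negative solution of \eqref{pde}. By parabolic regularity and Hopf's lemma, it is smooth up to $z=0$ and $\partial_zf_*(v',0)>0$.

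\step{Step 2: Uniqueness.} After scaling space by $L^{1/3}$, the kernel $\mathcal U_{-L,-L+L^{-2/3}}$ converges to the Dirichlet kernel of $\exp(\partial_z^2-z)$. Indeed, the two potentials have ratio $1+o(1)$, so the kernels differ by at most $o(1)$ times the heat kernel. As a function of the starting point with values in $L^2$, the limit kernel is continuous and vanishes at $0$ and $\infty$. The vague convergence above therefore improves to
\[
\|f_*(-L,\cdot)-\Psi_L\|_2=o\big(\e^{3\omega_1L^{5/3}/5}\big)\qquad\text{as }L\to\infty .
\]
The bottom of the Dirichlet spectrum of $-\partial_z^2+|v|z$ is $\omega_1|v|^{2/3}$. So, for $-L<v<0$, the $L^2$ operator norm of $\mathcal U_{-L,v}$ is at most $\exp(-\frac35\omega_1(L^{5/3}-|v|^{5/3}))$. Hence $f_L(v,\cdot)\to f_*(v,\cdot)$ in $L^2$ for $v<0$, and then for every $v$ by applying $\mathcal U$. In particular $f_*$ does not depend on the subsequence, or on any parameter of the model.

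\step{Step 3: Conclusion.} Step 1 applies equally to times whose rescaled values merely converge. Suppose $\kappa_*^2(t-t_0)/2\to v$. Then \eqref{flux} with $\kappa=\kappa_*$, followed by \eqref{geta}, gives $w_t(0)/(\kappa_*\Lambda_*)\to\frac12\Xi(v)$.\qed

\subsubsection{Proof of parts $(iv)$ and $(v)$}

Put $\kappa=\kappa_{t_2}$.

\step{Proof of $(iv)$.} Let $\ell_{t_2}\to u\in(0,\infty]$. Fix $0<\eta<u$ and choose $s$ with $\kappa^2(t_2-s)/2\to\eta$. By \eqref{split},
\[
\frac{(Fq)(0,a;t,0)}{\theta F(t_2,0;t,0)R_{t_2}}=\sum_{x\ge1}w_s(x)G_n(\kappa x),\qquad
G_n(\kappa x):=\frac{F(s,x;t,0)R_s\Delta_s^x}{F(t_2,0;t,0)R_{t_2}}\cdot\frac{q(s,x;t,0)}\theta .
\]
By Lemma \ref{le:exp}$(ii)$ and Proposition \ref{pr:ends}$(ii)$, the functions $G_n$ are uniformly bounded and converge to $\e^{\eta^3/3-\eta z}\chi(-\eta,z)=f(\eta,z)$. The convergence is locally uniform on $[0,\infty)$, because $q$ is monotone in $x$ and $\chi$ is continuous.

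By Proposition \ref{pr:profile}, the sum is equivalent to
\[
\kappa^{-1}\Lambda_{t_2}\,\e^{\omega_1\eta}\int_0^\infty\bar f(u-\eta,z)f(\eta,z)\,dz .
\]
By Lemma \ref{le:BM} and orthogonality, $\e^{\omega_1\eta}$ times the integral equals $\e^{\omega_1u}\Omega(u)$ if $u<\infty$, and $b_1^{-2}$ if $u=\infty$. In both cases the sum is equivalent to $\kappa^{-1}\Gamma_{t_2}\Omega(\ell_{t_2})$, and \eqref{basic} concludes.

\step{Proof of $(v)$.} Write $s=t_2$ and $P_x:=P(X_s=x\mid X_t=0)$. We must show that $Q(t)\sim\sum_{x\ge1}P_x$. We have
\begin{equation}\label{Qsum}
Q(t)=\sum_{x\ge1}P_x\,q(0,a;s,x)\,q(s,x;t,0),
\end{equation}
so the upper bound is clear.

The hypothesis implies $s\le(1+o(1))t_1$. Hence $ps\to0$, and $\theta\to1$ by Lemma \ref{le:t2}. It also implies $\lambda_s\le1+o(\kappa)$. There is therefore a number of seeds $a'\le a$ for which $\lambda_s$ becomes $1+o(\kappa)$: take $a'=a$ if $s\ge t_1$, and $a'=\lfloor s-\pi_s/\Delta_s\rfloor$ otherwise. Fix $L>0$. By monotonicity and Proposition \ref{pr:ends}, both factors $q$ in \eqref{Qsum} are at least $\chi(0,L)-o(1)$ for all $x\ge L/\kappa$.

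For $x=O(1/\kappa)$ with $P_x>0$,
\[
\frac{P_{x+1}}{P_x}=\frac{\nu_s\,(1-x/(t-s))}{\lambda_s+(x+1)\Delta_s/\pi_s}\ge1-o(\kappa).
\]
Comparing $[1,L/\kappa)$ with its first $k$ translates, for $k$ arbitrarily large, we find $\sum_{1\le x<L/\kappa}P_x=o(\sum_{x\ge1}P_x)$. Let $L\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:tail}}

Note that $P(X_t\le0)$ and $P(X_t\ge0)$ are the binomial tails in $(i)$ and $(iii)$. We first record a bound valid for every $a$. Fix $\delta\in(0,1)$, let $\delta/p\le s\le n-\delta/p$, and put $j=s\wedge(n-s)$. Since $\bar\pi_s\le\e^{-cps}$ and $np\to\infty$,
\begin{equation}\label{middle}
P(X_s\le0)\le\binom ns\bar\pi_s^{\,n-s}\le(\e np/\delta)^j\,\e^{-cnpj/2}\le\e^{-c'n},
\end{equation}
where $c,c'>0$ depend on $\delta$.

\subsubsection{Proof of part $(i)$}

\noindent{\it Step 1: Intermediate times are negligible.} Put $a^\sharp=a\vee t_c$. Then
\[
\mathcal E\ge P(A^*=a)=\bar\pi_a^{\,n-a}\ge\e^{-2n\pi_{a^\sharp}}=\e^{-o(n)} .
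\]
For $t^\sharp\le s\le1/p$ we have $\pi_s\asymp(ps)^r$. Hence $n\pi_s\ge cK^rn\pi_{a^\sharp}$ and $n\pi_s\ge cK^{r-1}s$, with $c$ depending only on $r$. For $K$ large, the Chernoff bound gives $P(X_s\le0)\le\e^{-n\pi_s/2}\le\mathcal E\e^{-s}$. Together with \eqref{middle},
\begin{equation}\label{negl}
\sum_{t^\sharp\le s\le n-\delta/p}P(X_s\le0)=o(\mathcal E).
\end{equation}
This proves the claim for $t\le n-\delta/p$, so we may assume $t\ge n/2$.

\step{Step 2: Late stops.} Let $\mathcal A:=\{A^*\le t^\sharp\}$ and $\mathcal B:=\{X_t\le0\}$. Both are contained in $\{A^*\le t\}$. Suppose $A^*=s$ with $n-\delta/p<s\le t$. Each of the $n-s$ variables $Y_i$ exceeding $s$ falls in $(s,t]$ with conditional probability at most $(t-s)p$. For $X_t>0$, more than $t-s$ of them must do so. By Markov's inequality, $P(X_t>0\mid A^*=s)\le\delta$. So \eqref{negl} gives
\[
P(\mathcal A\cup\mathcal B)\le P(A^*\le t)\le P(\mathcal A\cup\mathcal B)+o(\mathcal E)+\delta P(A^*\le t).
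\]
As $\delta$ is arbitrary, $P(A^*\le t)\sim P(\mathcal A\cup\mathcal B)$.

\step{Step 3: Decorrelation.} The event $\mathcal A$ depends on the variables $Y_i\mathbf 1\{Y_i\le t^\sharp\}$, and $\mathcal B$ depends on the variables $\mathbf 1\{Y_i>t\}$. For a single $i$, the maximal correlation $\rho$ of these two variables satisfies
\[
\rho^2=\frac{\pi_{t^\sharp}\,\bar\pi_t}{\bar\pi_{t^\sharp}\,\pi_t}\to0 .
\]
For i.i.d.\ pairs, the maximal correlation of the two vectors equals that of one pair \cite{W}. Hence $|P(\mathcal A\cap\mathcal B)-\mathcal EP(\mathcal B)|\le\rho\sqrt{\mathcal EP(\mathcal B)}$. Since $\mathcal E+(1-\mathcal E)P(\mathcal B)\ge\mathcal E\vee P(\mathcal B)$, the claim follows.\qed

\subsubsection{Proof of part $(ii)$}

Suppose first that $pt\to\infty$. Then $t_2=o(a)$ and $\theta\to1$. The path is positive up to time $t_2$, and $X_{t_2}\ge a-t_2\gg1/\kappa_{t_2}$. Monotonicity and Proposition \ref{pr:ends}$(ii)$ give $Q(t)\ge\chi(0,L)-o(1)$ for every $L$. So $Q(t)\to1$, which settles the case $pa\to\infty$.

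If $pt$ is bounded and $p(t-a)\to0$, then $\lambda_t\to0$ and $\lambda(j,t)\to1$ for $a\le j<t$. Again $Q(t)\to1$, by Lemma \ref{le:mart}.

It remains to discard the times $a+\delta/p\le s\le L/p$, for fixed $\delta$ and $L$. For these $\bar\pi_s\le(1-c)\bar\pi_a$, and so
\[
B(s)\le\binom ns\bar\pi_s^{\,n-s}\le\e^{-cn+o(n)}B(a).
\]
Since $B(a)=P(A^*=a)$, their contribution to both sides is negligible.\qed

\subsubsection{Proof of part $(iii)$}

Clearly $P(A^*\ge t)\le P(X_t\ge0)$. Put $s_0=\lfloor n-1/p\rfloor$. By \eqref{negl} or \eqref{middle}, $P(A^*>s_0)\to1$, which settles the case $t\le s_0$.

Let $t>s_0$. The events $\{A^*>s_0\}$ and $\{X_t\ge0\}$ are decreasing in the $Y_i$. By Harris' inequality, their intersection has probability at least $(1-o(1))P(X_t\ge0)$.

Now condition on $X_t=x\ge0$. If $A^*=t-j\in(s_0,t)$, then $(t-j,t]$ contains at least $j$ points. The mean number of points there is at most $\varepsilon j$, where $\varepsilon:=n\Delta_{s_0}/\pi_{s_0}\to0$. So $P(s_0<A^*<t\mid X_t=x)\le\sum_{j\ge1}(\e\varepsilon)^j\to0$, uniformly in $x$.\qed

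\subsection{Proof of Corollary \ref{cor}}

Put $\alpha_r=\alpha(1-1/r)$. Uniformly on the relevant range of $x$,
\[
\frac{\mathcal K(xt_c)}{t_c}\to k(x):=\frac{x^r}r-(x-\alpha_r)+(x-\alpha_r)\log\frac{r(x-\alpha_r)}{x^r}.
\]
The formula $\pi_s=\sum_{j\ge r}\binom sjp^j(1-p)^{s-j}$ extends $\pi_s$ analytically in $s$, and $n\pi_{xt_c}/t_c\to x^r/r$ locally uniformly for complex $x$. So the second derivatives also converge, locally uniformly on $x>\alpha_r$.

With $\lambda=r(1-\alpha_r/x)$ and $\mu=x^{r-1}$ we find
\[
k'(x)=(\mu-\log\mu)-(\lambda-\log\lambda),\qquad
(x-\alpha_r)k''(x)=\frac{(r-1)\lambda(\mu-1)+(1-\lambda)(r-\lambda)}r .
\]
Since $\alpha>1$, we always have $\lambda<\mu$. Hence $k'<0$ where $\mu\le1$ and near $\alpha_r$, while $k'>0$ where $\lambda\ge1$, and $k''>0$ where $\lambda<1<\mu$. So $k'$ has a unique zero $x_*$. It satisfies $x_*<\alpha$ and is a non-degenerate global minimum of $k$.

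For all $s$ we have $P(A^*=s)\le B(s)\le\e^{-\mathcal K(s)}$. If $s/t_c\to x_*$, then Theorem \ref{thm:local}$(i)$ and Stirling's formula give
\[
P(A^*=s)\sim\frac{(1-\lambda)\,\e^{-\mathcal K(s)}}{\sqrt{2\pi t_c(x_*-\alpha_r)}} .
\]
Laplace's method now yields $\mathcal E\sim(1-\lambda)\big((x_*-\alpha_r)k''(x_*)\big)^{-1/2}\e^{-\min\mathcal K}$.\qed

\section{Appendix}

We shall use the two identities
\begin{equation}\label{incr}
\nabla\big[(s-a)\Delta_s-\pi_s\big]=(s-a)\Delta_s(\e^{\epsilon_s}-1),\qquad
\nabla\big[(t-s)\Delta_s-\pi_t+\pi_s\big]=(t-s)\Delta_s(\e^{\epsilon_s}-1),
\end{equation}
where $\nabla$ is the forward difference in $s$. They show that $\lambda_s$ increases on $[a,t_1]$, and that $\nu_s-1$ changes sign at most once before $t_0$.

\subsection{Proof of Lemma \ref{le:t2}}

The time $t_2$ is the first at which $\Delta_s$ is at least the average of $\Delta$ over $(s,t]$. We distinguish three cases.

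\step{Case 1: $pt\to r-1$.} By \eqref{eps}, for $j=O(d)$,
\[
\frac{\Delta_{t_0+j}}{\Delta_{t_0}}=1-\frac{p^2(j^2+o(d^2))}{2(r-1)} .
\]
The average of $j^2$ over $[-d/2,d]$ is $(d/2)^2$, so $t_0-t_2\sim d/2$. Hence $t_2$ is regular, $\theta\sim3(pd)^2/(8(r-1))$, and $\kappa_{t_2}\asymp(p^2d)^{1/3}=o(\theta)$. The bound on $\Delta_t/\Delta_{t_0}$ is immediate. The last inequality holds because the average of $j^2$ over $[0,d]$ is $d^2/3>d^2/4$.

\step{Case 2: $pt\to b\in(r-1,\infty)$.} For $ps\to x$ we have $\Delta_s/p\to x^{r-1}\e^{-x}/(r-1)!$, a strictly unimodal density with mode $r-1$. So $pt_2$ tends to the point $x_2\in(0,r-1)$ at which this density equals its average over $[x_2,b]$. The density exceeds that value on $(x_2,r-1]$. Therefore both its average over $[r-1,b]$ and its value at $b$ are strictly smaller. All the claims follow, with $\theta\asymp1$.

\step{Case 3: $pt\to\infty$.} Here $\nu_s\sim t\Delta_s$ when $ps\to0$. So $\Delta_{t_2}\sim1/t$ and $t_2\sim t_c(n/t)^{1/(r-1)}$, which gives $t_2\to\infty$ and $pt_2\to0$. Moreover $t\Delta_t\to0$, so $\theta\to1$. Finally $(\pi_t-\pi_{t_0})/(t-t_0)\sim\bar\pi_{t_0}/t$, and $\bar\pi_{t_0}$ is bounded away from $1$.\qed

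\subsection{Proof of Lemma \ref{le:exp}}

By \eqref{incr} and the minimality of $t_1$, for $j=t_1+O(\kappa^{-2})$ we have
\[
\lambda_j-1=(1+o(1))(j-t_1)\kappa^3/2+O(\kappa^3).
\]
The same holds for $\nu_j-1$, with $t_2$ in place of $t_1$. This gives the expansions of $\lambda_s$ and $\nu_s$. Put $I(y):=y-1-\log y$. By the definition of $F$,
\begin{align*}
\frac{F(0,a;s,x)}{F(0,a;s,0)\Delta_s^x}&=\lambda_s^{-x}\prod_{i=1}^x\Big(1+\frac i{s-a}\Big)^{-1},&
\frac{F(0,a;j,0)}{\e\Delta_jF(0,a;j-1,0)}&=\e^{I(\lambda_j)+O(1/a)},\\
\frac{F(s,x;t,0)\Delta_s^x}{F(s,0;t,0)}&=\nu_s^{x}\prod_{i=0}^{x-1}\Big(1-\frac i{t-s}\Big),&
\frac{\e\Delta_jF(j,0;t,0)}{F(j-1,0;t,0)}&=\e^{-I(\nu_j)+O(1/(t-j))}.
\end{align*}
We have $\kappa^{-2}=o(a)$ in $(i)$ and $\kappa^{-2}=o(t-s)$ in $(ii)$. So the products over $i$, which never exceed $1$, tend to $1$ for $x=O(1/\kappa)$, and the error terms sum to $o(1)$. The signed sums of $I(\lambda_j)$ from $t_1$ to $s$, and of $I(\nu_j)$ from $t_2$ to $s$, converge to $\int_0^ub^2\,db=u^3/3$. Since $R_{t_1}=F(0,a;t_1,0)$, the lemma follows.\qed

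\subsection{Proof of Lemma \ref{le:BM}}

By the Markov property, $\partial_y\chi+\partial_z^2\chi+2y\,\partial_z\chi=0$. By parabolic regularity, $\chi$ is smooth up to $z=0$, with derivatives bounded in $z$ locally uniformly in $y$. Hence $\partial_uf=\partial_z^2f-zf$ and $f(u,0)=0$. By Hopf's lemma, $\tilde\varphi(u):=\partial_zf(u,0)>0$.

For real $\zeta$ put $m(u):=\int_0^\infty f(u,z)\Ai(z+\zeta)\,dz$. Integration by parts gives $m'=\zeta m-\Ai(\zeta)\tilde\varphi$. For $y>0$, dropping the term $u^2$ in the definition of $\chi$ gives $0\le1-\chi(y,z)\le\e^{-2yz}$. Also $\int_\R\e^{yz}\Ai(z+\zeta)\,dz=\e^{y^3/3-\zeta y}$. Taking $y=-u$, these two facts show that $\e^{-\zeta u}m(u)\to1$ as $u\to-\infty$. Therefore
\[
\e^{-\zeta u}m(u)=1-\Ai(\zeta)\int_{-\infty}^u\e^{-\zeta b}\tilde\varphi(b)\,db .
\]
For $\zeta=-\omega_k$ this says that $\int_0^\infty f(u,z)\psi_k(z)\,dz=\e^{-\omega_ku}$. When $u>0$ we have $f(u,\cdot)\in L^2$, so the expansion of $f$ follows. Termwise differentiation gives that of $\tilde\varphi$.

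For $\zeta>-\omega_1$, let $u\to\infty$ to obtain $\int_\R\e^{-\zeta b}\tilde\varphi(b)\,db=1/\Ai(\zeta)$. By analytic continuation and Fourier inversion, $\tilde\varphi=\varphi$.\qed

\end{document}
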